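# Extremal Gromov–Witten invariants of moduli spaces of sheaves on surfaces, and a genus one formula for symplectic resolutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study curves contracted by the Gieseker–Uhlenbeck morphism, for unobstructed moduli spaces of stable sheaves of coprime rank $r\ge2$ and degree on any projective surface. We give closed formulas for all two-point genus zero invariants and for the unpointed genus one invariants; all higher genus invariants vanish. The main tool is a constructible function attached to a moduli space of genus one stable maps. It also gives a genus one formula for all locally conical symplectic resolutions, including all Nakajima quiver varieties.

## 1. Introduction

### 1.1. Setting

Let $S$ be a smooth connected complex projective surface with an ample class $H$. Fix $r\ge 2$ and a line bundle $L$ with $\gcd(r,L\cdot H)=1$. Let $M(n)$ be the moduli space of stable torsion-free sheaves of rank $r$, determinant $L$ and $c_2=n$. Put $M=M(n)$ and $N=\dim M$. We assume:

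$(*)$ $H^2(S,\mathcal End_0E)=0$ for every stable bundle $E$ of rank $r$, determinant $L$ and $c_2\le n$.

This holds whenever $K_S\cdot H<0$, for instance for every polarization of a del Pezzo or toric surface. It implies that $M(n-j)$, for $j\ge0$, is empty or smooth and projective of dimension $N-2rj$. Let $\mathcal F$ be a universal sheaf on $M\times S$, and let $p$ denote projection along $S$.

The Gieseker–Uhlenbeck morphism $\pi:M\to U$ sends $F$ to $u=(E,\sum m_ix_i)$, where $E=F^{**}$ and $m_i>0$ is the length of $E/F$ at $x_i$. We call the $x_i$ the *singular points* of $u$. The reduced fibre over $u$ is $\prod_i Q(m_i)$. Here $Q(m)$ is the punctual Quot scheme, which is irreducible of dimension $rm-1$ [Ba, EL].

A map $f:C\to\pi^{-1}(u)$ from a nodal curve is a family of quotients $E\to\bigoplus Q_i$, with $Q_i$ supported at $x_i$. Let $d_i\geq0$ be the degree of the vector bundle $H^0(Q_i)$ on $C$. Then $d_i>0$ exactly when $f$ is nonconstant in the $i$-th factor. In that case we call $x_i$ a *moving point* of $f$. The *degree* $d=\sum d_i$ of $f$ is its intersection number with
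$$D=-c_1(Rp_*\mathcal F)+\tfrac{\chi(F)}{r}\,c_1(\mathcal F|_{M\times\mathrm{pt}}).$$
Let $\overline M_{g,k}(M,d)$ be the stack of stable maps of degree $d\ge1$ contracted by $\pi$. Its invariants are called *extremal*.

### 1.2. Previous results

**Rank one.** Okounkov and Pandharipande [OP] computed the quantum cohomology of $\mathrm{Hilb}^n(\mathbb C^2)$. J. Li and W.-P. Li [LL] computed the two-point extremal invariants of Hilbert schemes of projective surfaces. W.-P. Li and Qin [LQ2] proved Ruan's cohomological crepant resolution conjecture for simply connected surfaces. Nesterov [Ne] extended this to all surfaces and all genera. Genus one formulas are known for $\mathbb C^2$ [ILPT] and for projective surfaces (see [Ne, Theorem 2]).

**Framed sheaves on $\mathbb P^2$.** Maulik and Okounkov [MO] computed the genus zero theory in every rank. Tseng and Yan [TY] recently computed the genus one invariants with a divisor insertion, using [ILPT].

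**Projective moduli spaces of rank at least two.** The best result I know is that of W.-P. Li and Qin [LQ]. They computed the one-point genus zero extremal invariants for $S=\mathbb P^2$ and $r=2$. They conjectured that the genus zero extremal invariants are independent of $n$.

### 1.3. New results

Let $Z_k\subset M\times M\times S$ be the closure of
$$\{(F,F',x):\ \pi(F)=\pi(F')=(E,kx)\text{ for some }E\}.$$
It is empty or of pure dimension $N$. Let $\mathrm{pr}$ be the projection to $M\times M$.

**Theorem A.** *In $A_{N-1}(M\times M)_{\mathbb Q}$,*
$$\mathrm{ev}_*[\overline M_{0,2}(M,d)]^{\rm vir}=\sum_{k\mid d}(-1)^{r(d-k)}\,\frac kd\ \mathrm{pr}_*\big(c_1(S)\cap[Z_k]\big).$$

For $\gamma\in H^*(S)$, let $Z_k(\gamma)$ be the operator on $H^*(M)$ with kernel $\mathrm{pr}_*(\gamma\cap[Z_k])$. By Lemma 4.1 it is the quadratic expression $P_{-k}P_k(\Delta_{S*}\gamma)$ in Baranovsky's Heisenberg operators. Theorem A says that extremal quantum multiplication by $D$ is
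$$D\star\;=\;D\cup\;-\;\sum_{k\ge1}\frac{k\,q^k}{1-(-1)^{rk}q^k}\,Z_k(K_S).$$
The coefficients do not depend on $n$. This is a precise form of the Li–Qin conjecture for at most two insertions.

The divisor equation gives the one-point classes. The image of $Z_k$ in $M\times S$ has dimension $N-rk+1$, so only $rk=2$ contributes. Hence all primary one-point invariants vanish for $r\ge3$. For $r=2$ the one-point class is the push-forward of $d^{-2}c_1(S)\cap[\mathfrak B]$, where $\mathfrak B\subset M\times S$ is the image of $Z_1$. For $S=\mathbb P^2$ this is the theorem of [LQ].

**Theorem B.** *For every $d\geq1$,*
$$\deg[\overline M_{1,0}(M,d)]^{\rm vir}=(-1)^{rd}\,\frac{r\,K_S^2}{24\,d}\ \sum_{j\ge1}\Big(\sum_{k\mid\gcd(j,d)}k^2\Big)\,\chi\big(M(n-j)\big),$$
*where $\chi$ is the topological Euler characteristic. For $g\ge2$, all the classes $[\overline M_{g,k}(M,d)]^{\rm vir}$ vanish.*

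The proof of Theorem B rests on a general principle, which we now state.

A *symplectic resolution* is a projective birational morphism $\pi:X\to X_0$ from a smooth symplectic variety $(X,\omega)$ to a normal affine variety. It is *conical* if a $\mathbb C^*$-action contracts $X_0$ to a point and scales $\omega$ nontrivially. We call it *locally conical* if, étale locally at each point of $X_0$, it is isomorphic to a conical resolution near its vertex. Nakajima quiver varieties have this property [BC, §3], as do Springer resolutions (by Slodowy slices).

For a curve class $\beta\neq0$, the reduced two-point genus zero class is a cycle $z_\beta$ of dimension $\dim X$ on $X\times_{X_0}X$ [BMO]. It acts by convolution on $R\pi_*\mathbb Q$ [CG, §8.6]. Let
$$\tau_\beta(y)=\operatorname{str}\big(z_\beta\,\big|\,H^*(\pi^{-1}(y))\big),\qquad y\in X_0,$$
be its supertrace on the stalk at $y$. For a constructible function $\varphi$, write $\mathrm{csm}_i(\varphi)$ for the $i$-dimensional part of its Chern–Schwartz–MacPherson class.

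**Theorem C.** *Let $X\to X_0$ be a locally conical symplectic resolution. Let a torus $T$ act, with a single fixed point on $X_0$. Suppose that $\omega$ is an equivariant pairing on $T_X$ with values in a character of weight $\hbar$. Then $\tau_\beta$ is constructible, and in $T$-equivariant theory*
$$\int_{[\overline M_{1,0}(X,\beta)]^{\rm vir}}1=-\frac{\hbar}{24}\int_{X_0}\mathrm{csm}_1(\tau_\beta).$$

The positive degree divisor invariants computed in [ILPT] and [TY] are the case of the Jordan quiver. Our proof does not use those papers.

We do not compute genus zero invariants of $M$ with three or more non-divisor insertions.

**Sources of ideas.** Cosections from rational 2-forms come from [KL, LL, LQ]. The use of top-dimensional cycles on $X\times_{X_0}X$ comes from [BMO]. The passage from an obstruction cone to a Lagrangian cycle is inspired by Behrend [Be].

Chow groups and constructible functions have rational coefficients throughout.

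## 2. Cones and cosections

Let $\mathsf V$ be a vector bundle on a Deligne–Mumford stack $B$. Let $\mathsf C$ be a pure-dimensional cycle on $\mathsf V$ that is invariant under scaling. Its $\mathbb G_m$-equivariant Gysin pull-back to the zero section is a polynomial
$$\langle\mathsf C,\mathsf V\rangle(t)=\sum_{i\ge0}t^i\langle\mathsf C\rangle_i\in A_*(B)[t],\qquad \dim\langle\mathsf C\rangle_i=\dim\mathsf C-\operatorname{rk}\mathsf V+i .$$
It commutes with flat pull-back and proper push-forward. It is unchanged if $\mathsf C$ is replaced by its preimage under a surjection $\mathsf V'\to\mathsf V$.

Suppose $\sigma:\mathsf V\to\mathcal L$ is a surjection onto a line bundle that vanishes on $\mathsf C$. The self-intersection formula gives
$$\langle\mathsf C,\mathsf V\rangle(t)=(t+c_1(\mathcal L))\,\langle\mathsf C,\ker\sigma\rangle(t).\tag{2.1}$$
Substituting $t=-c_1(\mathcal L)$, we get
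$$\langle\mathsf C\rangle_0=c_1(\mathcal L)\langle\mathsf C\rangle_1-c_1(\mathcal L)^2\langle\mathsf C\rangle_2+\cdots.\tag{2.2}$$
Applying (2.1) twice shows that $\langle\mathsf C\rangle_1=0$ if some surjection $\mathsf V\to\mathcal O^{2}$ vanishes on $\mathsf C$.

Now let $\mathcal M$ be a stack of stable maps to a smooth quasi-projective variety $X$. A global resolution of its obstruction theory gives a vector bundle $\mathsf V\twoheadrightarrow Ob$ and a cone $\mathsf C\subset\mathsf V$, with $[\mathcal M]^{\rm vir}=\langle\mathsf C\rangle_0$. Any two resolutions are dominated by a third [BF, §5]. So every $\langle\mathsf C\rangle_i$ is intrinsic and compatible with étale base change.

Write $\mathsf C=\sum_\alpha\mu_\alpha\mathsf C_\alpha$ with $\mathsf C_\alpha$ integral. Let $B_\alpha\subset\mathcal M$ be the image of $\mathsf C_\alpha$, which is closed.

We use two results of Kiem and Li [KL, §§4, 6].

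* **(KL1)** A cosection $Ob\to\mathcal O$ over an open substack vanishes on the support of $\mathsf C$ over that substack.
* **(KL2)** A 2-form on $X$ gives a map $f^*T_X\to\omega_C$ on the universal curve. The functional $H^1(f^*T_X)\to H^1(\omega_C)=\mathbb C$ descends to a cosection of $Ob$.

The proof of (KL2) consists of checking that a section of $\Omega_C\otimes\omega_C$ vanishes by skew-symmetry. This is a local check on the universal curve. So (KL2) holds for any map $f^*T_X\to\omega_C$ that is *locally* induced by a 2-form.

## 3. A constructible function for genus one maps

### 3.1. Characteristic cycles

Let $Y$ be smooth. The characteristic cycle map $CC$ is an isomorphism from constructible functions on $Y$ to conic Lagrangian cycles on $T^*Y$. It commutes with étale pull-back. We need its functoriality in the following form [Sa, Ke].

**(CC)** *Let $g:P\to Y$ be proper, with $P$ smooth. On $P\times_YT^*Y$, take the localized top Chern class of the section $dg^*$ of $T^*P$. Its push-forward to $T^*Y$, multiplied by $(-1)^{\dim P}$, is $CC(g_*1)$.*

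Here $(g_*1)(y)=\chi(g^{-1}(y))$.

Let $\mathbb E$ be the Hodge line bundle on $\overline M_{1,1}$ and $\lambda=c_1(\mathbb E)$, so that $\int\lambda=1/24$. A conic cycle $\zeta$ on $T^*Y$ can be twisted to a cycle $\zeta_{\mathbb E}$ on the bundle $T^*Y\boxtimes\mathbb E$ over $Y\times\overline M_{1,1}$.

By (CC), the restriction of $CC(g_*1)_{\mathbb E}$ to the zero section is $g_*c_{\rm top}(T_P\boxtimes\mathbb E^\vee)$. The functions $g_*1$ span all constructible functions, so
$$0^!\,CC(\varphi)_{\mathbb E}=\mathrm{csm}_0(\varphi)-\lambda\,\mathrm{csm}_1(\varphi).\tag{3.1}$$
The same argument works equivariantly, with the classes of [Oh].

### 3.2. The construction

Let $\pi:X\to U$ be projective, with $X$ smooth and $U$ closed in a smooth quasi-projective variety $Y$. Let $\mathcal M$ be an open and closed substack, of finite type, of the stack of unpointed genus one stable maps contracted by $\pi$. Assume that $c_1(X)$ has degree zero on these maps, so that $\mathcal M$ has virtual dimension $0$. Assume also:

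**(L)** There is a finite partition of $U$ into smooth locally closed subvarieties $U_a$ such that, for every $f\in\mathcal M$ over $y\in U_a$, the image of $H^0(C,f^*T_X)\to T_yY$ contains $T_yU_a$.

There is a proper morphism $h:\mathcal M\to Y\times\overline M_{1,1}$. Its second component exists because $\overline M_{1,1}=\mathbb P(4,6)$, and the Weierstrass sections of $\mathbb E^4$ and $\mathbb E^6$ descend from the universal curve.

The differential of $\pi$ gives maps $H^1(f^*T_X)\to T_yY\otimes H^1(\mathcal O_C)$. Since $\pi\circ f$ factors through the base in any family, they descend to
$$\epsilon:Ob\to h^*(T_Y\boxtimes\mathbb E^\vee).$$
By (KL1), $\epsilon$ vanishes on $\mathsf C$. Multiplying sections of $f^*T_X$ by $H^1(\mathcal O_C)$ and using (L), we see that the image of $\epsilon$ at $f$ contains $T_yU_a\otimes\mathbb E^\vee$.

Let $W\to\mathcal M$ be the total space of $h^*(T^*Y\boxtimes\mathbb E)$. On $W$, pairing $\epsilon$ with the tautological section gives $\eta:\mathsf V\to\mathcal O$. Let $W_0\subset W$ be the locus where $\eta$ is zero. Let $\Lambda\subset T^*Y$ be the union of the closures of the conormal bundles of the $U_a$. By the previous paragraph, $W_0$ maps properly to $\Lambda_{\mathbb E}$, which has dimension $\dim Y+1$.

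For each $\alpha$, pull $\mathsf C_\alpha$ back to $W|_{B_\alpha}$ and define $\mathrm{Loc}_\alpha(t)\in A_*(W_0)[t]$ as follows.

* If $\eta$ vanishes identically on $W|_{B_\alpha}$, put $\mathrm{Loc}_\alpha(t)=\langle\mathsf C_\alpha,\mathsf V\rangle(t)$.
* Otherwise, blow up the ideal $\eta(\mathsf V)$ on $W|_{B_\alpha}$, with exceptional divisor $\Delta$. The strict transform $\widetilde{\mathsf C}_\alpha$ lies in the kernel $\mathsf K$ of the surjection $\mathsf V\to\mathcal O(-\Delta)$. Let $\mathrm{Loc}_\alpha(t)$ be the push-forward of $-\Delta\cdot\langle\widetilde{\mathsf C}_\alpha,\mathsf K\rangle(t)$.

At $t=0$ this is the Kiem–Li localization. By (2.1), $\sum\mu_\alpha\mathrm{Loc}_\alpha(0)$ pushes forward in $W$ to the flat pull-back of $[\mathcal M]^{\rm vir}$.

Let $\Psi(t)=\sum t^i\Psi_i$ be the push-forward of $\sum\mu_\alpha\mathrm{Loc}_\alpha(t)$ to $\Lambda_{\mathbb E}$. The class $\Psi_i$ has dimension $\dim Y+i$. Hence $\Psi_i=0$ for $i\ge2$, and $\Psi_1$ is a combination of components of $\Lambda_{\mathbb E}$. Therefore
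$$0^!\Psi_0=h_*[\mathcal M]^{\rm vir},\qquad \Psi_1=CC(\varphi_{\mathcal M})_{\mathbb E}\tag{3.2}$$
for a unique constructible function $\varphi_{\mathcal M}$ on $U$.

**Lemma 3.1.** *The function $\varphi_{\mathcal M}$ is additive for disjoint unions, is independent of $\mathsf V$ and $Y$, and commutes with étale base change on $U$.*

*Proof.* Additivity is clear. The ideal $\eta(\mathsf V)$ depends only on $Ob$, so a surjection $\mathsf V'\to\mathsf V$ does not change $\mathrm{Loc}_\alpha$. Every step commutes with étale base change on $Y$.

If $Y\subset Y'$ is a closed embedding of smooth varieties, everything is pulled back along $T^*Y'|_Y\to T^*Y$. Characteristic cycles transform in the same way. Any two embeddings of a germ of $U$ are related by such closed embeddings and étale maps. ∎

Call $\sigma:\mathsf V\to\mathcal L$ a *good cosection* if it vanishes on the cone and, near every point, $\mathsf V$ has a section $\xi$ with $\sigma(\xi)\ne0$ and $\epsilon(\xi)=0$. In genus zero we drop the condition $\epsilon(\xi)=0$.

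**Lemma 3.2.** *If there is a good cosection with values in $\mathcal L$ over $B_\alpha$, then $\mathrm{Loc}_\alpha(-c_1(\mathcal L))=0$.*

*Proof.* In the first case of the definition this is (2.1). In the second, the sections $\xi$ pull back to sections of $\mathsf K$. So $\sigma|_{\mathsf K}$ is surjective, and (2.1) applies to $\widetilde{\mathsf C}_\alpha\subset\mathsf K$. ∎

The construction and Lemma 3.2 also apply on a proper generically finite cover $B'\to B_\alpha$, using the strict transform of $\mathsf C_\alpha$. By the projection formula, the resulting class pushes forward to $\deg(B'/B_\alpha)\,\mathrm{Loc}_\alpha(t)$. The construction commutes with pull-back to an affine bundle over $B'$, and this pull-back is an isomorphism on Chow groups. So for Lemma 3.2, and likewise for (2.2), a good cosection on such an affine bundle is enough.

### 3.3. Proof of Theorem C

We allow $X\to X_0$ to be the product of a symplectic resolution with an affine space. Then $\omega$ denotes the pull-back of the symplectic form.

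By [Ka], $\pi$ is semismall, and the base of a symplectic resolution has finitely many symplectic leaves. Hamiltonian vector fields span the tangent spaces of the leaves and lift to the resolution. So (L) holds. Write $\varphi_\beta$ for the function attached to $\overline M_{1,0}(X,\beta)$.

Let $\sigma$ be the cosection (KL2) of $\omega$. Choose an ample line bundle $A$ and $\xi\in H^1(X,T_X)$ with $\omega(\xi)=c_1(A)$. Then $\xi$ gives a section of $Ob$ with $\sigma(\xi)=A\cdot\beta\ne0$. By Grauert–Riemenschneider vanishing, $H^1(X,\pi^*T_Y)=0$, so $\epsilon(\xi)=0$. Thus $\sigma$ is good. Equivariantly it takes values in a character of weight $\hbar$.

In genus zero, (2.2) and semismallness give
$$\mathrm{ev}_*[\overline M_{0,2}(X,\beta)]^{\rm vir}=\hbar\,z_\beta,\qquad z_\beta=\mathrm{ev}_*\langle\mathsf C\rangle_1 .\tag{3.3}$$
In particular, $z_\beta$ does not depend on $\omega$ and commutes with étale base change on $X_0$.

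In genus one, take $Y$ to be a representation of $T$. Lemma 3.2 gives $\Psi_0=\hbar\Psi_1$. By (3.1) and (3.2),
$$h_*[\overline M_{1,0}(X,\beta)]^{\rm vir}=\hbar\,\big(\mathrm{csm}_0(\varphi_\beta)-\lambda\,\mathrm{csm}_1(\varphi_\beta)\big).\tag{3.4}$$
Integrating gives the formula of Theorem C with $\varphi_\beta$ in place of $\tau_\beta$. It remains to identify the two functions.

**Lemma 3.3.** *Suppose $X\to X_0$ is the product of a conical symplectic resolution and an affine space, with vertex $o$. Then $\varphi_\beta(o)=\operatorname{str}(z_\beta\,|\,H^*(X))=\tau_\beta(o)$.*

*Proof.* Take $T$ to be the contracting $\mathbb C^*$, so that $\hbar\neq0$. If $P$ is smooth and $g:P\to X_0$ is proper and equivariant, localization gives
$$\int_Pc_{\rm top}(T_P)=\chi(P^T)=\chi(g^{-1}(o)).$$
Hence $\int\mathrm{csm}_0(\varphi)=\varphi(o)$ for every invariant $\varphi$. Multiplying (3.4) by $\lambda$ gives
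$$\int_{[\overline M_{1,0}(X,\beta)]^{\rm vir}}\lambda=\frac{\hbar}{24}\,\varphi_\beta(o).$$

On the other hand, $24\lambda$ is the push-forward of $[\overline M_{0,3}]$ to $\overline M_{1,1}$. By the divisor equation and the genus reduction axiom, the left side is $1/24$ times the genus zero two-point invariant of the diagonal class. By (3.3) this is $\hbar/24$ times the supertrace of $z_\beta$ on localized equivariant cohomology.

The group $H^*(X)=H^*(\pi^{-1}(o))$ is pure, so $H_T^*(X)$ is free. Since $z_\beta$ preserves degrees, its supertrace can be computed on $H^*(X)$. ∎

Now let $y$ be any point of $X_0$, and choose a conical model at $y$. The model retracts onto $\pi^{-1}(y)$. So, over a small étale neighbourhood of $y$, maps of class $\beta$ correspond to maps to the model in finitely many classes. Both $\varphi_\beta$ and $z_\beta$ are additive and étale local. Lemma 3.3 gives $\varphi_\beta(y)=\tau_\beta(y)$, which proves Theorem C. ∎

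## 4. Heisenberg operators and framed sheaves

Let $\widetilde U\subset U\times S$ be the closed set of pairs $(u,x)$ with $x$ a singular point of $u$. It is finite over $U$. Put
$$Z=M\times_UM,\qquad\widetilde Z=Z\times_U\widetilde U.$$
The stratum of $U$ with multiplicities $(m_1,\dots,m_\ell)$ has dimension $N-2r\sum m_i+2\ell$. The fibres of $\pi$ over it have dimension $r\sum m_i-\ell$. So the parts of $Z$ and $\widetilde Z$ over each stratum have pure dimension $N$, when nonempty. The components of $\widetilde Z$ coming from strata with $\ell=1$ make up the $Z_k$.

Baranovsky's operators $P_{\pm k}$ [Ba] are defined by the correspondence in $M(n)\times M(n-k)\times S$ of triples $(F\subset F^+,x)$ with $F^+/F$ supported at $x$. It has dimension $N-rk+1$.

**Lemma 4.1.** *The convolution of this correspondence with its transpose, over $M(n-k)\times S$, is $[Z_k]$.*

*Proof.* The convolution is an $N$-dimensional cycle on $\widetilde Z$. It is supported on triples $(F,F',x)$ for which $F$ and $F'$ lie in a common $F^+$ as above.

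At a general point of any component of $\widetilde Z$ we have $F+F'=E$. Indeed, this condition is open. Since $r\ge2$, it holds for the local examples $I\oplus\mathcal O\oplus\cdots$ and $\mathcal O\oplus I\oplus\cdots$, where $I$ is an ideal of the required colength. Thus $F^+=E$, and only components of $Z_k$ occur.

Over the locally free locus of $M(n-k)$, the correspondence is a fibre bundle with fibre $Q(k)$. So the multiplicity is one. ∎

Let $\mathcal I(m)$ be the moduli space of framed rank $r$ torsion-free sheaves on $\mathbb P^2$ with $c_2=m$. It is a conical symplectic resolution with central fibre $Q(m)$. Put $\chi_m=\chi(Q(m))=\dim H^*(\mathcal I(m))$, and $\chi_m=0$ for $m<0$. The cycles $Z_k$ and Lemma 4.1 make sense for $\mathcal I(m)$, with $\mathbb C^2$ in place of $S$.

We use two results of Baranovsky and Maulik–Okounkov ([Ba]; [MO, Chapter 12 and §15.1]). We state them for the ordinary intersection pairing and the unmodified variable $q$.

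* The space $\bigoplus_mH^*(\mathcal I(m))$ is a module over a Heisenberg algebra with $[P_k,P_{-k}]=(-1)^{rk-1}rk$. So $Z_k$ acts as $(-1)^{rk-1}rk\,\mathsf N_k$, where $\mathsf N_k$ counts the factors $P_{-k}$ applied to a vacuum vector.
* For $r\ge2$, the quantum part of multiplication by the tautological divisor is
$$-\hbar\sum_{k\ge1}rk^2\,\frac{y^k}{1-y^k}\,\mathsf N_k,\qquad y=(-1)^rq,\quad\hbar=c_1(T_{\mathbb C^2}).$$

Top-dimensional cycles on $\mathcal I(m)\times_{X_0}\mathcal I(m)$ act faithfully on $H^*(\mathcal I(m))$. Indeed, they form the algebra $\operatorname{End}(R\pi_*\mathbb Q)$ [CG, §8.9]. Since the fibres are irreducible, the simple summands of $R\pi_*\mathbb Q$ are intersection complexes with constant coefficients, and each has nonzero cohomology.

By (3.3) and the divisor equation, we obtain an equality of cycles
$$z_d=\sum_{k\mid d}c_{k,d}\,[Z_k],\qquad c_{k,d}=(-1)^{r(d-k)}\frac kd .\tag{4.1}$$
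(As a check on signs, $c_{1,1}=1$ counts the line through two points of $Q(1)=\mathbb P^{r-1}$.)

The trace of $\mathsf N_k$ on $H^*(\mathcal I(m))$ is $\sum_{s\ge1}\chi_{m-sk}$. Hence
$$\operatorname{tr}\big(z_d\,|\,H^*(\mathcal I(m))\big)=\sum_{j\ge1}a_{j,d}\,\chi_{m-j},\qquad a_{j,d}=-(-1)^{rd}\,\frac rd\sum_{k\mid\gcd(j,d)}k^2 .\tag{4.2}$$

Finally, consider $\prod_i\mathcal I(m_i)\times\mathbb A^e$ and a multidegree $\beta$. If $\beta$ has two nonzero entries, the two symplectic forms give a surjection $Ob\to\mathcal O^2$. Then $z_\beta=0$, and $\varphi_\beta(o)=0$ by Lemma 3.3. If the only nonzero entry of $\beta$ is $d$, in position $i$, then Lemma 3.3 gives
$$\varphi_\beta(o)=\sum_{j\ge1}a_{j,d}\;\chi_{m_i-j}\prod_{i'\ne i}\chi_{m_{i'}}.\tag{4.3}$$

## 5. Local structure of the Gieseker–Uhlenbeck morphism

Let $\mathfrak M$ be the stack of complexes $P$ with the given rank, determinant and $c_2$, with cohomology only in degrees $0$ and $1$, such that $\mathcal H^0(P)$ is torsion-free and slope stable and $\mathcal H^1(P)$ has finite length. We rigidify $\mathfrak M$ by the scalars. It contains $M$ as the open substack where $\mathcal H^1=0$.

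By [Ta], $\mathfrak M$ has a projective good moduli space, which we take as our scheme $U$. The closed point of $\mathfrak M$ over $u=(E,\sum m_ix_i)$ is
$$P_u=E\oplus\bigoplus_i\mathcal O_{x_i}^{\,m_i}[-1],$$
with stabilizer $\Gamma=\prod GL(m_i)$.

**Lemma 5.1.** *Étale locally at $u$, the morphism $\pi$ is isomorphic to the affinization map of $\prod_i\mathcal I(m_i)\times\mathbb A^e$ near its vertex, where $e=h^1(\mathcal End_0E)$. The isomorphism preserves the multidegrees of curves in the central fibre.*

*Proof.* Let $\widehat P_i$ be the completion of $P_u$ at $x_i$. Consider the $\Gamma$-equivariant map of differential graded Lie algebras
$$R\mathrm{Hom}(P_u,P_u)_0\to\bigoplus_iR\mathrm{Hom}(\widehat P_i,\widehat P_i).$$
Every Ext group involving a skyscraper sheaf is local. So on $H^j$, for $j=1,2$, this map is surjective with kernel $H^j(\mathcal End_0E)$. By $(*)$ the induced map of deformation functors is smooth.

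The group $\Gamma$ is reductive and acts trivially on $H^1(\mathcal End_0E)$. So there is an equivariant isomorphism of formal miniversal spaces
$$\mathrm{Def}(P_u)\cong\prod_i\mathrm{Def}(\widehat P_i)\times\widehat{\mathbb A}^e,$$
compatible with restriction to the formal neighbourhoods of the $x_i$.

Apply the same argument to the framed complex $\mathcal O^r\oplus\mathcal O_0^m[-1]$ on $\mathbb P^2$. There the kernels are $H^j(\mathcal O(-1))^{r^2}=0$. The stack of framed complexes is the ADHM stack $[\mu^{-1}(0)/GL(m)]$, where $\mu$ is the moment map [BFG, §5]. So $\mathrm{Def}(\widehat P_i)$ is the completion at $0$ of the ADHM scheme $\mu_i^{-1}(0)$ for $m=m_i$.

An equivariant miniversal space determines the base change of a stack to the complete local ring of its good moduli space [AHR, Theorems 4.16 and 4.19]. Hence $\mathfrak M$ and $[\prod\mu_i^{-1}(0)\times\mathbb A^e/\Gamma]$ become isomorphic after this base change.

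The isomorphism preserves the Fitting ideal of $p_*\mathcal H^1$, because on every infinitesimal neighbourhood this ideal is determined by the local complexes. So it identifies the open loci $\mathcal H^1=0$, which are the base changes of $M$ and $\prod\mathcal I(m_i)\times\mathbb A^e$. Artin approximation [Ar] gives an étale local isomorphism with the same closed fibre.

It remains to compare degrees. The complexes $[E\to\bigoplus Q_i]$ over $u$, with the map not necessarily surjective, are parametrized by the quotient by $\Gamma$ of an affine cone whose only closed orbit is the vertex $P_u$. A line bundle on this quotient stack is determined by its character at the vertex. So the $i$-th tautological determinant of the model restricts to $\det H^0(Q_i)$. ∎

It follows that $R^i\pi_*\mathcal O_M=0$ for $i>0$, and that $c_1(M)$ has degree zero on contracted curves.

Condition (L) also holds for $M$. A first-order deformation of $(E,x_1,\dots,x_\ell)$ is trivial near each $x_i$, so it carries any family of quotients along with it. This gives a section of $f^*T_M$ lifting the deformation. By generic smoothness, we can refine the stratification of $U$ so that all tangent vectors to strata come from such deformations.

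**Lemma 5.2.** *Let $G\subset S$ be an effective divisor that avoids the singular points of $u$. Then $u$ has an affine neighbourhood $U'$, with preimage $M'\subset M$, such that $\mathcal F$ is locally free along $M'\times G$ and the algebra $\mathcal End(\mathcal F)|_{M'\times G}$ is pulled back from $U'\times G$.*

*Proof.* The good moduli map is closed. So, over a small $U'$, the universal complex on $\mathfrak M$ is a vector bundle along $G$. The stabilizers of closed points act trivially on its endomorphism bundle. That bundle therefore descends, together with its multiplication [Al, Theorem 10.3]. ∎

**Lemma 5.3.** *In genus $g\le1$, the cycle $\sum d_ix_i\in\mathrm{Sym}^dS$ depends continuously on the contracted stable map.*

*Proof.* Take a family over a base $B$ and a point $b_0\in B$. On $C_b\times S$ there is an exact sequence
$$0\to\mathcal F\to A_b\boxtimes E_b\to A_b\otimes\bigoplus_i\mathcal Q_i\to0,$$
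with $A_b$ a line bundle on $C_b$. A nodal curve of genus at most one carries an acyclic line bundle. After twisting $\mathcal F$, étale locally on $B$, we may assume that $A_{b_0}$ is acyclic. Restricting to a nonsingular point of $S$ and using semicontinuity, we see that $A_b$ is acyclic for all nearby $b$.

The push-forward of $\mathcal F$ to $B\times S$ is then a perfect complex whose support is finite over $B$. Its fibre over $b$ has length $-d_i$ at $x_i$. The lemma follows from conservation of number. ∎

## 6. Cosections from rational 2-forms on $S$

**Proposition 6.1.** *Let $f$ be a contracted stable map over $u$. Let $\theta$ be a rational 2-form on $S$ that is regular at the singular points of $u$. There is a functional $\sigma_\theta$ on $Ob_f$, linear in $\theta$, with the following properties.*

1. *Over some neighbourhood of $u$, the functionals $\sigma_\theta$ are the fibres of a cosection.*
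2. *Suppose $\theta$ is nonzero at some moving point of $f$. Then near $f$ there is a section $\xi$ of $Ob$ with $\sigma_\theta(\xi(f))\neq0$. In genus one we can also arrange that $\epsilon(\xi)=0$.*

*Proof.* For a line bundle $A$ on $S$, put
$$R(A)=Rp_*R\mathcal Hom(\mathcal F,\mathcal F\otimes A)_0[1].$$
Thus $R(\mathcal O)=T_M$ and $R(K_S)=\Omega_M$.

*Definition of $\sigma_\theta$.* The reduced fibre $\Phi=\prod Q(m_i)$ lies in a Quot scheme of $E$. The cotangent sheaf of that scheme is $\mathcal Ext^2_p(\mathcal Q,\mathcal F\otimes K_S)$ [Le]. Restriction of 1-forms from $M$ is composition with the extension class $\delta\in\mathrm{Ext}^1(\mathcal Q,\mathcal F)$.

For an effective divisor $G$ avoiding the $x_i$, define on $\Phi$
$$\iota_\theta:\ \mathcal Ext^1_p(\mathcal F,\mathcal F(G))_0\xrightarrow{\ \delta\ }\mathcal Ext^2_p(\mathcal Q,\mathcal F)\xrightarrow{\ \theta\ }\mathcal Ext^2_p(\mathcal Q,\mathcal F\otimes K_S)\to\Omega_\Phi .$$
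This makes sense because $\mathcal Q$ is supported at the $x_i$. It is compatible with enlarging $G$. For $G=0$ we get $f^*T_M\to f^*\Omega_\Phi\to\omega_C$. Let $\sigma_\theta$ be the induced map on $H^1$. The proof of (1) will show that it descends to $Ob_f$.

*Proof of (1).* Choose $G$ avoiding the $x_i$, and so large that $\theta\in H^0(K_S(G))$ and $H^1(\mathcal End_0E(-G))=0$. Then $H^0(G,\mathcal End_0E)=0$. Take $U'$ as in Lemma 5.2, small enough that this vanishing persists. By Serre duality on $G$, there is an exact sequence on $M'$
$$p_*\big(\mathcal End_0\mathcal F|_G\otimes\omega_G\big)\to\Omega_{M'}\to\mathcal H^0R(K_S(G))\to0 .$$
The first arrow is dual to the Kodaira–Spencer map of the family $\mathcal End(\mathcal F)|_{G}$. That family is pulled back from $U'$, so the arrow factors through $\pi^*\Omega_{U'}$. Multiplication by $\theta$ therefore defines
$$\widehat\theta:\ T_{M'}\to\mathcal H^0R(K_S(G))\twoheadrightarrow\Omega_{M'/U'} .$$
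On each reduced fibre it induces $\iota_\theta$. Indeed, the two maps $\mathcal H^0R(K_S(G))\to\Omega_\Phi$ agree after composition with the surjection from $\Omega_{M'}$. On the universal curve over $U'$ we obtain a map $f^*T_M\to f^*\Omega_{M'/U'}\to\omega_C$.

To apply (KL2), we show that $\widehat\theta$ lifts locally to a 2-form. The complex $R(K_S(G))$ lies in degrees $\le0$, and its dual is $R(\mathcal O(-G))$. The image of $\widehat\theta$ in $\Omega_{M'/U'}^{\otimes2}$ comes from the pairing on $R(\mathcal O(-G))$ given by the trace and $\theta$. By graded symmetry of the trace, this image is skew.

Write $\Omega_{M'/U'}=\Omega/J$, where $\Omega=\Omega_{M'}$. Lift $\widehat\theta$ locally to $\theta_1\in\Omega\otimes\Omega$. The symmetric tensor $\theta_1+\theta_1^t$ lies in $J\otimes\Omega+\Omega\otimes J$. So it equals $w+w^t$ for some $w\in\Omega\otimes J$. Then $\theta_1-w$ is a skew lift of $\widehat\theta$.

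*Proof of (2).* Say $x_1$ is moving and $\theta(x_1)\ne0$. Choose an effective $G$ avoiding the $x_i$ and a section $v\in H^0(K_S^{-1}(G))$ with the following property: to high order, the function $\theta v$ equals $1$ at $x_1$ and $0$ at the other $x_i$. Take $U'$ as in Lemma 5.2.

The cone of $R(\mathcal O)\to R(\mathcal O(G))$ is $Rp_*(\mathcal End_0\mathcal F(G)|_G)[1]$. It is pulled back from a perfect complex on $U'$ in degrees $-1$ and $0$. Since $H^{>0}(M',\mathcal O)=0$, this cone has no $H^1$. So
$$H^1(M',T_{M'})\to H^1(M',R(\mathcal O(G)))$$
is surjective.

Let $c\in H^1(M',\Omega_{M'})$ be the class of $D$. Choose $\xi\in H^1(M',T_{M'})$ mapping to $v\cdot c$. It defines a section of $Ob$ over $U'$. In genus one, $\epsilon(\xi)=0$ because $H^1(M',\pi^*T_Y)=0$.

Now $\iota_\theta(\xi)=\iota_\theta(vc)$, and $\theta v$ acts on $\mathcal Q$ as the projection to $\mathcal Q_1$. So $\iota_\theta(\xi)$ is the component of $c|_\Phi$ along the factor $Q(m_1)$. This component is $c_1(p_*\mathcal Q_1)$. Hence $\sigma_\theta(\xi(f))=d_1\ne0$. ∎

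A single rational form has zeros and poles, so it does not give a good cosection everywhere. We now glue the cosections of different forms, one component of the cone at a time.

Let $\mathcal M$ be $\overline M_{0,2}(M,d)$ or $\overline M_{1,0}(M,d)$. For each component $\mathsf C_\alpha$, choose a projective variety $B'_\alpha$, a generically finite surjection $B'_\alpha\to B_\alpha$ of degree $\nu_\alpha$, and morphisms
$$y_1,\dots,y_d:B'_\alpha\to S\qquad\text{with}\qquad\sum_sy_s(b)=\sum_id_ix_i\ \text{ for all }b.\tag{6.1}$$
Such morphisms exist on a finite cover of a dense open set. Compactify this cover and resolve indeterminacies. By Lemma 5.3, the equality then holds everywhere. In particular, $y_s(b)$ is always a moving point. Let $\mathsf C'_\alpha$ be the strict transform of $\mathsf C_\alpha$.

**Proposition 6.2.** *For each $y=y_s$, there is a good cosection $\mathsf V\to y^*K_S^{-1}$ on an affine bundle over $B'_\alpha$.*

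*Proof.* By Jouanolou's trick there is an affine bundle $B''\to B'_\alpha$ whose total space is affine. Cover $B''$ by finitely many open sets $O_l$, with rational forms $\theta_l$, such that on $O_l$ the cosection $\sigma_{\theta_l}$ is defined and $\theta_l(y)\ne0$. Then $\sigma_{\theta_l}/\theta_l(y)$ is a map $\mathsf V\to y^*K_S^{-1}$ on $O_l$. By (KL1) it vanishes on the cone.

Since $B''$ is affine, there are functions $g_l$ with $\sum g_l=1$ such that $g_l$ vanishes to high order outside $O_l$. So
$$\sigma=\sum_l g_l\,\sigma_{\theta_l}/\theta_l(y)$$
is regular on $B''$ and vanishes on the cone.

Fix a point $b$ and a nonzero $\vartheta\in K_S|_{y(b)}$. By linearity, $\sigma(b)=\sigma_\theta/\vartheta$, where
$$\theta=\sum_{l:\,b\in O_l}g_l(b)\,\frac{\vartheta}{\theta_l(y(b))}\,\theta_l .$$
This form takes the value $\vartheta\ne0$ at the moving point $y(b)$. By Proposition 6.1(2), $\sigma$ is good. ∎

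## 7. Proofs of Theorems A and B

### 7.1. Proof of Theorem A

The stack $\overline M_{0,2}(M,d)$ has virtual dimension $N-1$. Each $(\mathrm{ev},y_s)$ maps $B'_\alpha$ to $\widetilde Z$. Define an $N$-dimensional cycle on $\widetilde Z$ by
$$\zeta=\sum_\alpha\frac{\mu_\alpha}{d\,\nu_\alpha}\sum_{s=1}^d(\mathrm{ev},y_s)_*\langle\mathsf C'_\alpha\rangle_1 .$$
Its push-forward to $Z$ is the intrinsic cycle $z=\mathrm{ev}_*\langle\mathsf C\rangle_1$.

Apply (2.2) with the cosections of Proposition 6.2. The classes $\langle\mathsf C'_\alpha\rangle_i$ with $i\ge2$ push forward to zero, since $\dim\widetilde Z\le N$. Therefore
$$\mathrm{ev}_*[\overline M_{0,2}(M,d)]^{\rm vir}=\mathrm{pr}_*\big(c_1(S)\cap\zeta\big).$$
It remains to find the multiplicity in $\zeta$ of each component $Z'$ of $\widetilde Z$.

*Case 1: the stratum of $Z'$ has at least two singular points.* On a dense open subset of $Z'$, the sheaves $F$ and $F'$ differ at every singular point, because $\dim Q(m)>0$. So every singular point is moving, for every stable map through $F$ and $F'$.

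After shrinking this open set, we can choose $\theta_1,\theta_2$ whose values at the singular points are linearly independent in $\bigoplus_iK_S|_{x_i}$. By Proposition 6.1, no nontrivial combination of $\sigma_{\theta_1}$ and $\sigma_{\theta_2}$ vanishes at any such map. So they define a surjection $\mathsf V\to\mathcal O^2$ that vanishes on the cone. Hence $\langle\mathsf C'_\alpha\rangle_1$ vanishes over this open set, and the multiplicity is zero.

*Case 2: $Z'\subset Z_k$.* The component $Z'$ maps birationally onto a component of $Z$, and no other component of $\widetilde Z$ has the same image. So its multiplicity can be read from $z$, which is étale local on $U$.

Use Lemma 5.1 at a point $(E,kx)$. In the model $\mathcal I(k)\times\mathbb A^e$, the stratum of type $(k)$ is irreducible of dimension $e+2$, and it is the only stratum with fibres of dimension $rk-1$. So it corresponds to the stratum of type $(k)$ in $U$. By (4.1), the multiplicity is $c_{k,d}$ if $k\mid d$, and zero otherwise.

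Thus $\zeta=\sum_{k\mid d}c_{k,d}[Z_k]$. ∎

### 7.2. Proof of Theorem B

If there is a contracted curve, then $N\ge2r\ge4$. For $g\ge2$, the stack $\overline M_{g,0}(M,d)$ then has virtual dimension $(N-3)(1-g)<0$. Its virtual class vanishes, and so do the virtual classes with marked points, which are pulled back from it.

Now let $\mathcal M=\overline M_{1,0}(M,d)$, and embed $U$ in a projective space $Y$.

**Step 1: a cycle over $\widetilde U$.** Form the classes $\mathrm{Loc}(t)$ of §3.2 on $B'_\alpha$. Using $y_s$, push them forward to $(\Lambda\times_Y\widetilde U)_{\mathbb E}$, which has dimension at most $\dim Y+1$. Sum over $\alpha$ and $s$ with weights $\mu_\alpha/(d\nu_\alpha)$. The result has the form
$$\widetilde\Psi_0+t\,\zeta_{\mathbb E},$$
where $\zeta$ is a conic cycle of dimension $\dim Y$ on $T^*Y\times_Y\widetilde U$.

By Lemma 3.2 and Proposition 6.2, $\widetilde\Psi_0=c_1(S)\cap\zeta_{\mathbb E}$. By (3.2),
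$$\deg[\mathcal M]^{\rm vir}=\deg\big(c_1(S)\cap0^!\zeta_{\mathbb E}\big).\tag{7.1}$$

**Step 2: identification of the cycle.** Consider the morphisms
$$g_j:M(n-j)\times S\to\widetilde U,\qquad(F,x)\mapsto\big([F\oplus\mathcal O_x^{\,j}[-1]],\,x\big).$$
Apply the recipe (CC) to the composite map to $Y$, but push forward only as far as $T^*Y\times_Y\widetilde U$. This space is finite over $T^*Y$, so we obtain a well-defined cycle $\zeta_j$ of dimension $\dim Y$. As in (3.1),
$$0^!(\zeta_j)_{\mathbb E}=g_{j*}\big(c_{\rm top}-\lambda\,c_{{\rm top}-1}\big),\tag{7.2}$$
where the Chern classes are those of $M(n-j)\times S$. We claim that
$$\zeta=\sum_{j\ge1}a_{j,d}\,\zeta_j.\tag{7.3}$$

Fix $u\in U$ with singular points $x_1,\dots,x_\ell$. Over a small étale neighbourhood of $u$ in $Y$, the finite scheme $\widetilde U$ splits into disjoint branches $\widetilde U_i$, where the only point of $\widetilde U_i$ over $u$ is $(u,x_i)$. By Lemma 5.3, $\mathcal M$ splits there into open and closed pieces $\mathcal M_{\mathbf d}$, indexed by the total degrees $d_i$ on the branches.

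By (6.1), the part of $\zeta$ over $\widetilde U_i$ pushes forward in $T^*Y$ to $CC(\psi_i)$, where
$$\psi_i=\sum_{\mathbf d}\frac{d_i}{d}\,\varphi_{\mathcal M_{\mathbf d}}.$$
We evaluate $\psi_i$ at a point $u'=(E',\sum m'_xx)$ of the neighbourhood, using Lemmas 3.1 and 5.1 at $u'$. By §4, only multidegrees concentrated at a single point $x$ contribute. Such a multidegree has weight $1$ if $(u',x)\in\widetilde U_i$, and weight $0$ otherwise. By (4.3),
$$\psi_i(u')=\sum_{x:\,(u',x)\in\widetilde U_i}\ \sum_ja_{j,d}\;\chi_{m'_x-j}\prod_{x'\ne x}\chi_{m'_{x'}}=\sum_{x:\,(u',x)\in\widetilde U_i}\ \sum_ja_{j,d}\;\chi\big(g_j^{-1}(u',x)\big).$$
By (CC), the two sides of (7.3) therefore have the same push-forward from every branch, at every $u$.

Suppose their difference is nonzero. Choose a point $(u,\eta,x_i)$ that lies on exactly one of its components. It is the only point of the $i$-th branch over $(u,\eta)\in T^*Y$. So near $(u,\eta)$ nothing can cancel the push-forward of that component. This contradiction proves (7.3).

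**Step 3: integration.** By (7.1), (7.2) and (7.3),
$$\deg[\mathcal M]^{\rm vir}=-\frac1{24}\sum_{j\ge1}a_{j,d}\int_{M(n-j)\times S}c_1(S)\,c_{{\rm top}-1}\big(M(n-j)\times S\big).$$
Since $c_1(S)c_2(S)=0$, the integral equals $K_S^2\,\chi(M(n-j))$. Substituting the value of $a_{j,d}$ from (4.2) gives Theorem B. ∎
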